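\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mk}{\,|\,}

\title{On lens space fillings and once-punctured tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the monodromies of two genus one fibered knots in lens spaces differ by a Dehn twist, answering a question of Baker, Doleshal, and Hoffman. This proves their conjecture on manifolds with three lens space fillings for every hyperbolic knot that lies on a genus one fiber, and shows that the conjecture needs a further family of toroidal exceptions. We also classify the hyperbolic genus one fibered knots in lens spaces that have lens space surgeries, and we give infinitely many band surgeries between two-bridge knots whose lifts have exteriors of rank at least three.
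\end{abstract}

\maketitle

\section{Introduction}

By the Cyclic Surgery Theorem \cite{CGLS}, a one-cusped hyperbolic manifold has at most three lens space fillings, and any two of their slopes are at distance one. Baker-Doleshal-Hoffman found two families $\A$ and $\B$ of fillings of the Magic Manifold that attain this bound. They conjectured that, torus knot exteriors aside, there are no other manifolds with three lens space fillings \cite[Conjecture~2]{BDH}. They also pointed to two places where once-punctured tori might produce new lens space surgeries: Dehn twists between genus one open books \cite[\S1.4, Question]{BDH}, and nullhomologous genus one knots \cite[Problem~36]{BDH}. Here we take these up with
\begin{itemize}
\item Theorem~\ref{thm:twist}, which lists all the Dehn twists relating genus one fibered knots in lens spaces,
\item Theorem~\ref{thm:AB}, which proves the conjecture for hyperbolic knots on a genus one fiber in any $3$--manifold, and
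\item Theorem~\ref{thm:bundles}, which shows that the hyperbolic genus one fibered knots in lens spaces with lens space surgeries have just four exteriors.
\end{itemize}
Two kinds of counterexample come out of this.
\begin{itemize}
\item Theorem~\ref{thm:rank} gives infinitely many strongly invertible hyperbolic manifolds with two lens space fillings in which neither core is doubly primitive or a $(1,1)$--knot.
\item Corollary~\ref{cor:toroidal} shows that the conjecture fails if toroidal manifolds are admitted.
\end{itemize}
We do not settle the conjecture for arbitrary hyperbolic manifolds, nor Problem~36 for non-fibered knots. As in \cite{BDH}, both $S^3$ and $S^1\times S^2$ count as lens spaces.

\subsection{Basics of genus one open books}
Let $T$ be the once-punctured torus, and let $a,b\subset T$ be curves that meet once. Write $\tau_c$ for the positive Dehn twist along a curve $c$. The mapping class group of $T$ is the braid group $B_3$. It is generated by $R=\tau_a$ and $L=\tau_b^{-1}$, which act on $H_1(T)=\langle a,b\rangle$ by
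\[
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Its center is generated by $Z=(RL^{-1}R)^2$, and $Z^2$ is the twist along $\partial T$. Let $Y(\phi)$ be the closed manifold of the open book with monodromy $\phi$. Call $\phi$ a \emph{lens monodromy} if $Y(\phi)$ is a lens space.

A non-separating curve $c$ on a page of $Y(\phi)$ is a doubly primitive knot, so surgery along its page framing gives a lens space. The slopes at distance one from the page framing give the manifolds $Y(\phi\tau_c^k)$. Hence the exterior of $c$ has three lens space fillings whenever $\phi$ and $\psi=\phi\tau_c$ are both lens monodromies. Their first homology groups have orders $|2-\operatorname{tr}\phi|$, $|2-\operatorname{tr}\psi|$, and $|\operatorname{tr}\psi-\operatorname{tr}\phi|$, where $0$ stands for an infinite group.

We record the conjugacy class of a pair $(\psi,c)$ by a \emph{marked word}: $u\mk v$ stands for the pair $(uv,\,u(a))$. Marked words may be permuted cyclically, and $\phi$ is recovered by writing $R^{-1}$ in place of the mark.

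Two symmetries preserve the exterior of $c$ up to homeomorphism. \emph{Reversal} reads all words backwards. \emph{Exchange} replaces $(\phi,\psi)$ by $(\overline\psi,\overline\phi)$, where the bar is the automorphism interchanging $R$ and $L$. The bar is induced by a reflection of $T$, and $\overline Z=Z^{-1}$.

\subsection{Triples of lens space fillings from a Dehn twist}

\begin{theorem}\label{thm:twist}
Let $c\subset T$ be non-separating and let $\psi=\phi\tau_c$. Then $\phi$ and $\psi$ are both lens monodromies if and only if, up to conjugation, reversal, and exchange, the pair $(\psi,c)$ is either $\mk R^xLRL^y$ with $x,y\in\Z$ or a pair in Table~\ref{tab:main}.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{c||l|l|l|l}
 & (\psi,c) & \phi & \text{Range} & \text{Orders of the three fillings}\\ \hline
(1) & R^iLRL\mk L^2 & R^{i-3}L & i\ge2 & |i-3|,\ \ 7i+4,\ \ 6i+7\\
(2) & Z^{-1}L^jRL\mk LR^2 & Z^{-1}L^{j+1}R & j\ge0 & j+5,\ \ 7j+10,\ \ 6j+5\\
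(3) & RLRL^2\mk L^t & Z^{-1}RLR^2L^{t-2} & t\ge2 & 5t-3,\ \ 3t+8,\ \ 8t+5\\
(4) & R^2LRL\mk L^t & Z^{-1}R^3L^{t-3} & t\ge3 & 3t-5,\ \ 5t+8,\ \ 8t+3\\
(5) & R^nLRL^{n-1}\mk L & RL^2 & n\ge2 & 2,\ \ 2n^2+2n+1,\ \ 2n^2+2n-1\\
(6) & R^{n-1}LRL^n\mk L & R^{-2}L & n\ge2 & 2,\ \ 2n^2+2n-1,\ \ 2n^2+2n+1
\end{array}
\]
\caption{The Dehn twists between lens monodromies, other than the standard ones.}
\label{tab:main}
\end{table}

The proof occupies Section~\ref{sec:twists}. The twist along $\partial T$ is treated in Lemma~\ref{lem:boundary}.

\begin{remark}
The case in which one of the two lens spaces is $S^3$ is \cite[Theorem~24]{BDH}, whose proof relies on Greene's solution of the lens space realization problem. The case of $S^1\times S^2$ is due to Kadokami-Yamada \cite{KY}, who use Reidemeister torsion. Our argument uses only normal forms in $B_3$. Orevkov \cite{Orevkov} uses normal forms in a related way to recognize quasipositive $3$--braids.
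\end{remark}

\begin{theorem}\label{thm:AB}
Let $M$ be the exterior of a non-separating curve on the fiber of a genus one fibered knot in a closed oriented $3$--manifold. If $M$ is hyperbolic and has three lens space fillings, then $M$ is the exterior of a Berge-Gabai knot and belongs to family $\A$ or $\B$.
\end{theorem}

\begin{proof}
The page framing gives a lens space. By \cite{CGLS} it is one of the three slopes, and the other two give $Y(\phi)$ and $Y(\phi\tau_c)$ for some $\phi$. So Theorem~\ref{thm:twist} applies. The pairs $\mk R^xLRL^y$ have solid torus exteriors by Lemma~\ref{lem:standard}, and rows (5) and (6) have toroidal exteriors by Lemma~\ref{lem:toroidal}.

In rows (1)--(4), Lemma~\ref{lem:BG} places the knot in a Heegaard solid torus in which it has a non-trivial solid torus surgery. That is, it is a Berge-Gabai knot \cite{Berge,Gabai}. The exteriors of such knots are fillings of the Minimally Twisted $5$ Chain exterior; see \cite{BakerMT5C} and the proof of \cite[Theorem~5]{BDH}. By \cite[Theorem~1]{BDH}, every hyperbolic filling of that link exterior with three lens space fillings lies in $\A$ or $\B$.
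\end{proof}

\subsection{Doubly primitive knots and $(1,1)$--knots}
We now turn from surgery on a curve in the fiber to surgery on the fibered knot itself.

\begin{theorem}\label{thm:bundles}
A hyperbolic manifold is the exterior of a genus one fibered knot in a lens space with a non-trivial lens space surgery if and only if it is homeomorphic to the once-punctured torus bundle with monodromy
\[
-RL,\qquad -R^3L,\qquad -R^3L^3,\qquad\text{or}\qquad -R^2L^2RL.
\]
These bundles have pairs of lens space fillings of order $5$, $7$, $13$, and $17$ respectively.
\end{theorem}

The first two bundles are fillings of the Whitehead link exterior and appear in \cite[Theorem~34]{BDH}. The last two do not have tunnel number one \cite{BJK}. The third belongs to a two-parameter family.

\begin{theorem}\label{thm:rank}
For all non-zero integers $k$ and $\ell$, there is a strongly invertible manifold $M_{k,\ell}$ with two lens space fillings of order $|8k\ell+2k+2\ell+1|$ whose cores bound once-punctured tori. The surgery between these fillings is the lift of a band surgery between two-bridge knots.

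If $\gcd(2k+1,2\ell+1)>1$, then $M_{k,\ell}$ is hyperbolic and $\pi_1(M_{k,\ell})$ cannot be generated by two elements. In particular, neither core is a $(1,1)$--knot or doubly primitive.
\end{theorem}

Both theorems are proved in Section~\ref{sec:genusone}.

\begin{remark}
Conjecture~9 of \cite{BDH} predicts that one of any two longitudinally surgery dual knots in lens spaces is a $(1,1)$--knot. Dunfield-Hoffman-Licata \cite{DHL} disproved it with asymmetric manifolds, and Baker-Hoffman-Licata \cite{BHL} constructed many more, some derived from \cite{MMM}. Those arguments rest on the absence of a strong inversion. The article \cite{BHL} also contains strongly invertible examples, for which it leaves the $(1,1)$ property undecided. We have not determined whether the manifolds $M_{k,\ell}$ are among them. Theorem~\ref{thm:rank} shows that the conjecture fails even for band surgeries between two-bridge knots.
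\end{remark}

\subsection{Non-hyperbolic manifolds with three lens space fillings}

\begin{cor}\label{cor:toroidal}
There is a toroidal manifold with three lens space fillings that is not the exterior of a torus knot and belongs to neither $\A$ nor $\B$.
\end{cor}

\begin{proof}
Take row (5) with $n=3$. Its exterior is toroidal and not Seifert fibered by Lemma~\ref{lem:toroidal}. By \cite{CGLS} its only lens space fillings are the three listed, of orders $2$, $23$, and $25$. We compare these with the orders in \cite[Theorem~21]{BDH}.

The fillings of $B_{p/q}$ have orders $|11q-3p|$, $|8p-13q|$, and $|5p-2q|$. Modulo $7$ and up to sign these are $3(p+q)$, $p+q$, and $2(p+q)$, so they are all zero or all different. But $2\equiv23\not\equiv0 \pmod 7$.

The fillings of $A_{m,n}$ have orders $|u|$, $|v|$, and $|u+v|$, where
\[
u=(m+1)(2n+1)-2,\qquad v=(3m-5)(n-1)-3,\qquad 5(u+v)=(5m-3)(5n-2)-1.
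\]
Suppose one of the orders is $2$. If $m=-1$, then $v\equiv5\pmod 8$, whereas $23$ and $25$ are $\pm1$ modulo $8$. Otherwise, factoring shows that $(u,v)$ is one of $(2,-7)$, $(2,37)$, $(37,2)$, $(-1,2)$, $(13,-2)$, and $(1,-3)$. None of these gives $23$.
\end{proof}

\begin{remark}
The core of $\mathbb{RP}^3$ has two framings on which surgery gives $S^3$. Hence the connected sums in \cite[Theorem~12(5)]{BDH} have two non-trivial lens space surgeries when they lie in $\mathbb{RP}^3$. The uniqueness clause of that theorem should exclude this case. Its list of exteriors is unaffected.
\end{remark}

\section{Notation and Conventions}

\subsection{Words}
Write $\sim$ for conjugacy. The braid relation reads $LR^{-1}L=R^{-1}LR^{-1}$. Call this element $U$, so that $Z=U^{-2}$. The following identities are consequences of the braid relation.
\begin{gather}
RUL=LUR=U,\qquad RUR=L,\qquad LUL=Z^{-1}R, \label{eq:cancel}\\
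LR^xL^{-1}=RL^{-x}R^{-1},\qquad L^{-1}R^xL=R^{-1}L^{-x}R,\qquad ZL=R^2L^{-1}R^2. \label{eq:slide}
\end{gather}
For a positive word $W$ in $R$ and $L$, let $W^*$ be $W$ read backwards with the two letters interchanged. By \eqref{eq:cancel}, $WUW^*=U$.

An element of $B_3$ is \emph{periodic} if its image in $PSL_2(\Z)$ has finite order. Every other element is conjugate to a \emph{normal form} $Z^dw$, where $w$ is a non-empty positive word in $R$ and $L$. Both $d$ and the cyclic word $w$ are conjugacy invariants \cite{Murasugi}. A non-central periodic element is conjugate to exactly one element $Z^dUX$ with $X\in\{1,R,L\}$.

\subsection{Level curves and rational exponents}
Think of a cyclic word as written around the base circle of the open book. A syllable $R^x$ has a \emph{level curve}, namely the copy of $a$ in the page at that place. The syllable is produced by $-1/x$ surgery on its level curve, with respect to the page framing. Likewise $L^y$ is produced by $1/y$ surgery on a copy of $b$.

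This gives meaning to $Y(w)$ for words $w$ with rational exponents. A mapping class may be moved past a level curve, provided the curve is replaced by its image. So rational powers conjugate just as integral ones do.

\begin{lemma}\label{lem:four}
For $x,x',y,y'\in\Q$, the manifold $Y(R^xL^yR^{x'}L^{y'})$ is a union $D(x,x')\cup D(y,y')$ along a torus. Here $D(x,x')$ is a (possibly degenerate) Seifert fibered space over the disk. The level curves of $R^x$ and $R^{x'}$ are fibers whose orders are the absolute values of the numerators of $x$ and $x'$, and all other fibers are regular. The same holds for $D(y,y')$. The regular fibers of the two pieces meet once.
\end{lemma}

\begin{proof}
The manifold is the double branched cover of the closure of $\sigma_1^x\sigma_2^{-y}\sigma_1^{x'}\sigma_2^{-y'}$, where rational powers stand for rational tangles. The two $\sigma_1$ boxes are joined to each other by the two arcs in the first strand position. The two $\sigma_2$ boxes are joined by the two arcs in the third position. A Conway sphere meeting the four arcs in the second position therefore splits the link into a sum of tangles of slopes $\pm1/x,\pm1/x'$ and a sum of tangles of slopes $\pm1/y,\pm1/y'$, with perpendicular summing directions. Each sum lifts to a piece as described, and the four boxes lift to neighborhoods of the level curves.
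\end{proof}

Call a pair \emph{standard} if it is conjugate to $\mk R^xLRL^y$ or to its reverse $\mk R^xL^yRL$ for some integers $x,y$.

\begin{lemma}\label{lem:standard}
The curve of a standard pair has solid torus exterior. For all integers $x,y$, the following pairs and their reverses are standard:
\[
\mk R^xL,\qquad \mk R^xL^{-1},\qquad Z\mk R^xL,\qquad Z\mk R^xL^2R^yL.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, $Y(R^xLRL^y)=D(x,1)\cup D(1,y)$. These pieces are solid tori, and the level curve of $R^x$ is the core of the first.

Conjugation by a power of $R$ preserves $a$. Up to such conjugation, \eqref{eq:slide} turns the four words into $R^{x-1}LR$, $R^xLRL^{-1}$, $R^{x+4}LRL^{-1}$, and $R^{x+1}LRL^{-y-2}$ respectively.
\end{proof}

\subsection{Lens monodromies}
The lens monodromies are exactly the conjugates of the braids
\[
\phi_{m,n}=\sigma_1^m\sigma_2^{-2}\sigma_1^n\sigma_2=R^mL^2R^nL^{-1},\qquad m,n\in\Z.
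\]
This follows from Baker's classification of genus one fibered knots in lens spaces \cite{BakerGOF}, which builds on \cite{BM}. It is stated in this form in the proof of \cite[Lemma~28]{BDH}. We translate it into normal forms.

\begin{lemma}\label{lem:list}
The periodic lens monodromies are the conjugates of $Z^dUX$ with $d\in\{0,1\}$ and $X\in\{1,R,L\}$. A normal form $Z^dw$ is a lens monodromy if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $d=1$, and the cyclic word $w$ has either exactly one $L$, or exactly three $L$'s of which at least two are adjacent.
\item[(b)] $d=-1$, and the same holds with $R$ in place of $L$.
\item[(c)] $d=0$, and up to reversal $w$ is $R$, $L$, or $R^iLRL^j$ with $i,j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:slide},
\[
\phi_{m,n}\sim R^{m-1}LRL^{-n}\sim ZR^{m-2}L^2R^{n-2}L.
\]
Up to conjugacy, the reverse of $\phi_{m,n}$ is $\phi_{n,m}$, and $\overline{\phi_{m,n}}$ is $\phi_{1-m,1-n}$. The proposed list is invariant under both operations, so three cases suffice.

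If $m,n\ge2$, we obtain the words in (a) with three $L$'s. If $m\ge1$ and $n\le0$, we obtain the words $R^iLRL^j$ in (c). If $m\ge1$ and $n=1$, then $\phi_{m,n}\sim R^{m-1}L^{-1}$. This is conjugate to $R$ for $m=1$, to $ZUL$, $ZU$, $ZUR$ for $m=2,3,4$, and to $ZR^{m-5}L$ for $m\ge5$.
\end{proof}

In particular, $R^iL^j$ with $i,j\ge1$ is a lens monodromy if and only if $i=1$ or $j=1$.

\section{On Dehn twists between lens monodromies}\label{sec:twists}

A given monodromy may be twisted along infinitely many curves. The next lemma shows that the curve can always be read off from one of the two normal forms.

\begin{lemma}\label{lem:mark}
Let $\phi$ be a lens monodromy, let $c$ be non-separating, and let $\psi=\phi\tau_c$. After an exchange if necessary, $(\psi,c)$ is either standard or represented by a marked normal form.
\end{lemma}

\begin{proof}
Regard $c$ as a vertex of the Farey tessellation, and let $e$ be the edge joining $a$ and $b$. Say a vertex is \emph{in front of $e$} if it has two positive coordinates. These are exactly the vertices $WL(a)$, where $W$ is a possibly empty positive word. The pairs $(\phi\tau_c,c)$ and $(\tau_c\phi,c)$ are conjugate. So if $\phi=uR^{-1}v$ and $c=u(a)$, then $(\psi,c)$ is represented by $u\mk v$.

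First suppose $\phi=Z^dw$ is a normal form. The edges $w^kg(e)$, with $k\in\Z$ and $g$ a prefix of $w$, are the interior edges of a bi-infinite strip of triangles. Either $c$ is a vertex of the strip, or it lies beyond the free side of one of its triangles.

If $c$ is a vertex of the strip, then after a cyclic permutation of $w$ we have $c=a$ or $c=b$. If $c=a$, then $(\psi,c)$ is $Z^d\mk Rw$. If $c=b$, then the exchanged pair is $Z^{-d}\mk\overline w$.

Otherwise, permute $w$ so that the triangle in question has vertices $a$, $b$, and $a+b$. If $w=Lv$, its free side is $R(e)$, so $c=RWL(a)$ for a positive word $W$. By \eqref{eq:cancel}, $L=RWL\cdot R^{-1}\cdot LW^*R$. Hence $(\psi,c)$ is
\[
Z^d\,RWL\mk LW^*Rv.
\]
If $w=Rv$, then $c=LWL(a)$ and $R=Z\,LWL\cdot R^{-1}\cdot LW^*L$. Hence $(\psi,c)$ is
\[
Z^{d+1}\,LWL\mk LW^*Lv.
\]

Now suppose $\phi=Z^dUX$ is periodic, with $d\in\{0,1\}$. If $X=1$, then $\phi$ flips $e$. If $X\neq1$, then it rotates the triangle with vertices $a$, $b$, and $b-a$. After conjugating by a power of $\phi$, either $c=a$ or $c=WL(a)$ is in front of $e$. If $c=a$, then $\psi$ is conjugate by a power of $R$ to some $R^xL^{\pm1}$, and the pair is standard by Lemma~\ref{lem:standard}. If $c=WL(a)$, then $U=WUW^*$ shows that $(\psi,c)$ is $Z^d\,WL\mk LW^*X$.
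\end{proof}

\subsection{Proof of Theorem~\ref{thm:twist}}
If $(\psi,c)$ is standard, then $\phi$ and $\psi$ are lens monodromies by Lemma~\ref{lem:standard}. By Lemma~\ref{lem:mark}, it remains to take each normal form $\psi=Z^dw$ of Lemma~\ref{lem:list}, mark it in each possible place, and decide whether $\phi$ is a lens monodromy.

If the mark is next to an $R$, then $\phi$ is obtained by deleting that $R$. If the mark lies between two $L$'s, then $\phi$ is obtained by replacing $L\mk L$ with $U$. We then use \eqref{eq:cancel} to cancel pairs of unequal letters on the two sides of $U$ in the cyclic word. This ends in one of three ways:
\begin{enumerate}
\item[(i)] $RUR$ appears and is replaced by $L$;
\item[(ii)] $LUL$ appears and is replaced by $Z^{-1}R$;
\item[(iii)] at most one letter remains beside $U$.
\end{enumerate}
In (i) and (ii) the result is the normal form of $\phi$. In (iii) $\phi=Z^dUX$ is periodic.

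\subsubsection{Case $d=1$}
If $w=R^iL$, every marking is standard by Lemma~\ref{lem:standard}. Let $w=R^iL^2R^jL$ with $i,j\ge0$. A mark at either of the possibly empty syllables $R^i$ and $R^j$ is standard. This leaves $ZR^iL\mk LR^jL$.

If $j=0$ this is $Z\mk L^2R^iL$, and if $i=0$ it is $Z\mk LR^jL^2$. Both are standard. If $i,j\ge1$, then $\phi\sim ZR^{i-1}LR^{j-1}L$ has two $L$'s and is not a lens monodromy.

\subsubsection{Case $d=-1$}
Here $w$ has one or three $R$'s. Deleting an $R$ leaves an even number, so the mark must lie between two $L$'s. Ending (ii) gives a normal form with $d=-2$, and ending (iii) gives $Z^{-1}UX$. Neither is a lens monodromy.

Ending (i) removes two $R$'s, and each earlier cancellation removes another. At least one $R$ must survive. So $w$ has three $R$'s and contains $RL\mk LR$. Since two of its $R$'s are adjacent, up to reversal $(\psi,c)$ is $Z^{-1}L^jRL\mk LR^2$. Then $\phi\sim Z^{-1}L^{j+1}R$ is a lens monodromy. This is row~(2).

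\subsubsection{Case $d=0$, with at most two syllables}
If $w=R$, then $\phi=1$ is not a lens monodromy. If $w=R^iL$ with $i\ge0$, every marking is standard.

Let $w=RL^k$ with $k\ge2$. A mark next to $R$ gives $\phi=L^k$, which is not a lens monodromy. The marking $RL^s\mk L^t$ is standard if $s=1$ or $t=1$. If $s,t\ge2$, then $\phi\sim Z^{-1}RL^{s-2}RL^{t-2}$ has two $R$'s and is not a lens monodromy.

\subsubsection{Case $d=0$, with four syllables}
After a reversal, $w=R^iLRL^j$ with $i,j\ge1$. A mark at the syllable $R^i$ is standard. A mark next to the other $R$ gives $\phi=R^iL^{j+1}$. This is a lens monodromy only if $i=1$, and then the marking is $\mk RL^jRL$, which is standard.

What remains is
\[
(\psi,c)=R^iLRL^s\mk L^t,\qquad \phi=R^iLRL^{s-1}UL^{t-1},\qquad s,t\ge1.
\]

\smallskip\noindent
{\bf Case $s,t\ge2$.} Here $\phi=Z^{-1}R^iLRL^{s-2}RL^{t-2}$. By Lemma~\ref{lem:list}(b), this is a lens monodromy exactly when $i=1$ and one of $s,t$ equals $2$. When $i=1$, reversal interchanges $s$ and $t$. This is row~(3).

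\smallskip\noindent
{\bf Case $s=1$, $t\ge3$.} Here $\phi=R^iLUL^{t-2}=Z^{-1}R^{i+1}L^{t-3}$. This is a lens monodromy exactly when $i=2$, which is row~(4).

\smallskip\noindent
{\bf Case $s=1$, $t=2$.} Here $\phi=R^iLU=R^iUR^{-1}\sim R^{i-3}L$, which is always a lens monodromy. For $i\ge2$ this is row~(1). For $i=1$ it is the reverse of row~(6) with $n=2$.

\smallskip\noindent
{\bf Case $t=1$.} Here $\phi\sim RL^{s-1}UR^iL$.
\begin{itemize}
\item If $i\le s-2$, then $\phi\sim Z^{-1}RL^{s-2-i}R$ has two $R$'s and is not a lens monodromy.
\item If $i=s-1$, then $\phi\sim U\sim R^{-2}L$ is a lens monodromy. This is row~(6).
\item If $i\ge s$, then $\phi\sim R^{i-s}L^2$. This is a lens monodromy exactly when $i=s+1$, which is row~(5).
\end{itemize}
This exhausts the markings. \qed

\subsection{The exteriors}

\begin{lemma}\label{lem:BG}
In rows (1)--(4) there is a level curve $C$, disjoint from $c$, whose exterior is a solid torus in both $Y(\psi)$ and $Y(\phi)$.
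\end{lemma}

\begin{proof}
The four rows can be written as follows. In each, the brackets enclose the only part of the word that is rewritten in passing from $\psi$ to $\phi$.
\[
\begin{array}{c||l|l}
 & (\psi,c) & \phi\\ \hline
(1) & R^{i-3}\,[RLRL\mk LLRR] & R^{i-3}\,[L]\\
(2) & Z^{-1}L^j\,[RL\mk LR]\,R & Z^{-1}L^j\,[L]\,R\\
(3) & L^{t-2}RLR\,[LL\mk LL] & L^{t-2}RLR\,[Z^{-1}R]\\
(4) & L^{t-3}R^2\,[LRL\mk LLL] & L^{t-3}R^2\,[Z^{-1}R]
\end{array}
\]
Let $C$ be the level curve of the syllable with variable exponent. It lies outside the brackets, so it is the same curve in $Y(\psi)$ and $Y(\phi)$.

Now mark $C$ in place of $c$, first applying the bar in rows (2)--(4). For $\psi$ and $\phi$ respectively we obtain
\[
\begin{array}{c||l|l}
(1) & \mk R^iLRL^3 & \mk R^{i-3}L\\
(2) & Z\mk R^jLR^2L^2 & Z\mk R^{j+1}L\\
(3) & \mk R^{t+2}LRL & Z\mk R^{t-2}LRL^2\\
(4) & \mk R^{t+1}L^2RL & Z\mk R^{t-3}L^3.
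\end{array}
\]
All eight pairs are standard, so Lemma~\ref{lem:standard} applies.
\end{proof}

\begin{lemma}\label{lem:toroidal}
In rows (5) and (6), the exterior of $c$ is the union of a cable space of order $2$ and a Seifert fibered space over the disk with exceptional fibers of orders $n$ and $n+1$. It is irreducible, toroidal, and not Seifert fibered.
\end{lemma}

\begin{proof}
Both rows have the form $R^iLRL^s\mk L$ with $\{i+1,s+1\}=\{n,n+1\}$. Write $R^k$ for the mark, so that $c$ is its level curve. By \eqref{eq:slide},
\[
R^iLRL^sR^kL=R^iL^2R^{-s}\cdot L^{-1}R^{k+1}L\sim R^{i+1}L^2R^{-s-1}L^{-k-1},
\]
and $c$ becomes the level curve of the last syllable. Remove it from the decomposition of Lemma~\ref{lem:four}. Both pieces have incompressible boundary, and their fibers meet once.
\end{proof}

\section{Knots with once-punctured torus Seifert surfaces}\label{sec:genusone}

\begin{lemma}\label{lem:boundary}
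Both $\phi$ and $Z^2\phi$ are lens monodromies if and only if $\phi\sim Z^{-1}w$, where $w$ is one of
\[
RL,\quad R^3L,\quad RL^3,\quad R^3L^3,\quad R^2L^2RL,\quad R^2LRL^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:list}, $\phi$ is not periodic, its normal form has $d=-1$, and $w$ satisfies the conditions on letters in both (a) and (b). The six words listed are the cyclic words that do so.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Let $J$ be a hyperbolic genus one fibered knot in a lens space. By \cite{CGLS}, a non-trivial lens space surgery on $J$ has an integral slope $n$ with respect to the fiber. We have $n\ne0$, since $0$--surgery gives a torus bundle.

If $|n|\ge2$, then the dual knot is not nullhomologous and has a once-punctured torus Seifert surface. By \cite[Theorem~34 and Remark~35]{BDH}, which rest on \cite{BakerOPT}, a fibered exterior of this kind is either a torus knot exterior or the $-2$, $-3$, $-4$, or $-5$ filling of the Whitehead link exterior. Only the last is hyperbolic. It is the Figure Eight Knot Sister Manifold, with monodromy $-RL$.

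If $|n|=1$, the surgery multiplies the monodromy by $Z^{\mp2}$, and Lemma~\ref{lem:boundary} applies. The words $R^3L$ and $RL^3$ give homeomorphic bundles, as do $R^2L^2RL$ and its reverse $R^2LRL^2$. Conversely, that lemma gives each of the four bundles two lens space fillings, of order $2+\operatorname{tr}w$. The bundles are hyperbolic because $\operatorname{tr}w>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $r=2+1/k$ and $s=2+1/\ell$. Let $M_{k,\ell}$ be the exterior of the binding in $Y(ZR^rL^s)$. It is also the exterior of the binding in $Y(Z^{-1}R^rL^s)$. The two meridians are at distance one, and in both manifolds the binding bounds a page.

\smallskip\noindent
{\bf The two fillings.} Conjugation by $U^{-1}=RL^{-1}R$ takes $L$ to $R^{-1}$. Therefore
\[
ZR^rL^s=R^rU^{-1}R^{-s}U^{-1}\sim R^{r+2}L^{-1}R^{2-s}L^{-1}.
\]
Since $2-s=-1/\ell$ has numerator $\pm1$, both pieces in Lemma~\ref{lem:four} are solid tori. So $Y(ZR^rL^s)$ is a lens space. The bar takes $Z^{-1}R^rL^s$ to a conjugate of $ZR^sL^r$, so the same argument applies to the second filling.

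The determinant of a surgery presentation is linear in the numerator and denominator of each slope. Hence the trace formula extends to rational exponents, and both fillings have order
\[
|k\ell(4+rs)|=|8k\ell+2k+2\ell+1|.
\]

\smallskip\noindent
{\bf The strong inversion.} Take $T$ to be $\mathbb R^2/\Z^2$ minus a small disk about the origin, with $a=\{y=\tfrac12\}$ and $b=\{x=\tfrac12\}$. Let $\iota(x,y)=(-x,-y)$ and $\rho(x,y)=(x,-y)$. Then $M_{k,\ell}$ is obtained from the bundle
\[
N=T\times[0,1]\big/(z,1)\sim(\iota z,0)
\]
by surgery on $a\times\{0\}$ and $b\times\{\tfrac12\}$.

The map $(z,t)\mapsto(\rho z,1-t)$ is an orientation preserving involution of $N$. It acts by $-1$ on $H_1(\partial N)$. It acts by $\iota\rho$ on level $0$ and by $\rho$ on level $\frac12$, so it strongly inverts both surgery curves.

The quotient of $N$ is $T\times[0,\frac12]$ with its ends folded by these two reflections. For the closed torus, the same folding gives the union of two solid tori with meridians $a$ and $b$, which is $S^3$. The quotient of $N$ is the complement in this $S^3$ of a neighborhood of an arc, so it is a ball. The two surgeries descend to rational tangle replacements, and hence $M_{k,\ell}$ is the double branched cover of a tangle in a ball.

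The two lens space fillings descend to links that differ by a band. These links are two-bridge by \cite{HR}, and they are knots because their determinants are odd.

\smallskip\noindent
{\bf The rank.} Let $q$ be a prime dividing both $2k+1$ and $2\ell+1$, and let $G=(\Z/q)^2\rtimes\{\pm1\}$. Since $\iota$ acts by $-1$ on $H_1(T)$, there is a surjection $\pi_1(N)\to G$ that sends $\pi_1(T)$ onto $H_1(T;\Z/q)$.

Pull it back to the complement of the two surgery curves. Their meridians $\mu$ map trivially, and their page longitudes $\lambda$ map to elements of order $q$. The surgery slopes are $(2k+1)\lambda-k\mu$ and $(2\ell+1)\lambda+\ell\mu$, and both map trivially. So $\pi_1(M_{k,\ell})$ surjects onto $G$.

Any two elements of $G$ either lie in $(\Z/q)^2$ or generate a subgroup of order at most $2q$. Thus $G$, and with it $\pi_1(M_{k,\ell})$, needs at least three generators. The exteriors of $(1,1)$--knots and doubly primitive knots have Heegaard genus at most two, so $M_{k,\ell}$ is not one of them.

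\smallskip\noindent
{\bf Hyperbolicity.} By \cite[Theorem~12]{BDH} and its proof, a non-hyperbolic manifold with two lens space fillings is one of the following:
\begin{itemize}
\item the exterior of a torus knot in a lens space;
\item a Seifert fibered space over the M\"obius band with at most one exceptional fiber;
\item the exterior of a cable of a torus knot, along a slope at distance one from the framing by the Heegaard torus.
\end{itemize}
All of these have Heegaard genus at most two. Hence $M_{k,\ell}$ is hyperbolic.
\end{proof}

\begin{remark}
The manifold $M_{1,1}$ is the bundle with monodromy $-R^3L^3$. When $k=\ell$, the bar interchanges the two fillings. So for $k\ne0,-1$, the manifold $M_{k,k}$ is hyperbolic, has rank at least three, and has a pair of mirror image lens space fillings of order $8k^2+4k+1$. Compare the chirally cosmetic fillings of \cite{IJT}.
\end{remark}

\begin{thebibliography}{CGLS87}

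\bibitem[Bak08]{BakerMT5C}
K.~L. Baker, \emph{Surgery descriptions and volumes of Berge knots II: Descriptions on the minimally twisted five chain link}, J. Knot Theory Ramifications \textbf{17} (2008).

\bibitem[Bak11]{BakerOPT}
K.~L. Baker, \emph{Once-punctured tori and knots in lens spaces}, Comm. Anal. Geom. \textbf{19} (2011).

\bibitem[Bak14]{BakerGOF}
K.~L. Baker, \emph{Counting genus one fibered knots in lens spaces}, Michigan Math. J. \textbf{63} (2014).

\bibitem[BDH13]{BDH}
K.~L. Baker, B.~G. Doleshal, and N.~Hoffman, \emph{On manifolds with multiple lens space filings}, arXiv:1308.5002.

\bibitem[BHL19]{BHL}
K.~L. Baker, N.~R. Hoffman, and J.~E. Licata, \emph{Jointly primitive knots and surgeries between lens spaces}, arXiv:1904.03268.

\bibitem[BJK09]{BJK}
K.~L. Baker, J.~E. Johnson, and E.~A. Klodginski, \emph{Tunnel number one, genus one fibered knots}, Comm. Anal. Geom. \textbf{17} (2009).

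\bibitem[Ber91]{Berge}
J.~Berge, \emph{The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$}, Topology Appl. \textbf{38} (1991).

\bibitem[BM93]{BM}
J.~S. Birman and W.~W. Menasco, \emph{Studying links via closed braids III: Classifying links which are closed $3$-braids}, Pacific J. Math. \textbf{161} (1993).

\bibitem[CGLS87]{CGLS}
M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

\bibitem[DHL15]{DHL}
N.~M. Dunfield, N.~R. Hoffman, and J.~E. Licata, \emph{Asymmetric hyperbolic L-spaces, Heegaard genus, and Dehn filling}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[Gab89]{Gabai}
D.~Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989).

\bibitem[HR85]{HR}
C.~Hodgson and J.~H. Rubinstein, \emph{Involutions and isotopies of lens spaces}, Knot Theory and Manifolds, Lecture Notes in Math. \textbf{1144}, Springer, 1985.

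\bibitem[IJT18]{IJT}
K.~Ichihara, I.~D. Jong, and K.~Taniyama, \emph{Achiral $1$-cusped hyperbolic $3$-manifolds not coming from amphicheiral null-homologous knot complements}, Lobachevskii J. Math. \textbf{39} (2018).

\bibitem[KY14]{KY}
T.~Kadokami and Y.~Yamada, \emph{Lens space surgeries along certain $2$-component links related with Park's rational blow down, and Reidemeister-Turaev torsion}, J. Aust. Math. Soc. \textbf{96} (2014).

\bibitem[MMM06]{MMM}
T.~Mattman, K.~Miyazaki, and K.~Motegi, \emph{Seifert-fibered surgeries which do not arise from primitive/Seifert-fibered constructions}, Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem[Mur74]{Murasugi}
K.~Murasugi, \emph{On closed $3$-braids}, Mem. Amer. Math. Soc. \textbf{151} (1974).

\bibitem[Ore04]{Orevkov}
S.~Yu. Orevkov, \emph{Quasipositivity problem for $3$-braids}, Turkish J. Math. \textbf{28} (2004).

\end{thebibliography}

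\end{document}
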